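\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{float}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\newcommand{\elow}{\ensuremath{\epsilon_{\mathsf{low}}}}
\newcommand{\ehigh}{\ensuremath{\epsilon_{\mathsf{high}}}}
\newcommand{\eopt}{\ensuremath{\epsilon_{\mathsf{opt}}}}
\newcommand{\err}{\ensuremath{\mathsf{err}}}
\newcommand{\env}{\ensuremath{\mathsf{env}}}
\newcommand{\aline}[3]{\noindent\makebox[0.3in][r]{#1}\hspace*{0.15in}\hspace*{#2em}{\sffamily\small #3}\par}

\floatstyle{ruled}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\begin{document}

\begin{center}
\textbf{\Large Faster Weighted $\mathbf{L_\infty}$ Isotonic Regression\\[3pt]
for Arbitrary Dags and Multidimensional Orders}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

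\subsubsection*{Abstract}
We give deterministic algorithms for weighted $L_\infty$ isotonic regression on an arbitrary dag with $n$ vertices and $m$ edges.
When the values and weights are integers of $O(\log n)$ bits the time is $\Theta(m)$, which is optimal.
For arbitrary real data it is $O(\min\{m+n\log n,\; m\sqrt{\log n}\})$, which is optimal once $m \geq n \log n$.
In both settings the best previous deterministic bound was $O(m \log n)$.
For $n$ points in $d$-dimensional space, $d \geq 3$, we lower Stout's $O(n\log^{d-1} n)$ bound to $O(n \log^{d-2} n \log\log n)$, still deterministically and in linear space.
With randomization the expected time is $O(n \log^{d-2} n)$, which is optimal for real coordinates when $d=3$.

\medskip

\noindent
\textbf{Keywords}: isotonic regression, weighted minimax approximation, directed acyclic graph, domination order, lower envelope, deterministic algorithm

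\section{Introduction} \label{sec:intro}

This paper speeds up weighted $L_\infty$ isotonic regression, both for orders given by a graph and for the coordinate-wise order on a set of points.
As an illustration, suppose toxicity has been measured for assorted dose combinations of three drugs, some measurements being more reliable than others.
One may be willing to assume that raising a dose never lowers toxicity, and nothing else.
Isotonic regression changes the measurements as little as possible to make them obey this assumption.
See~\cite{Barlow} for the statistical background and~\cite{KaufmanTamir} for an equivalent problem in facility location.

Let $G=(V,E)$ be a directed acyclic graph (dag) with $n$ vertices and $m$ edges.
To shorten the bounds we assume $m \geq n-1$.
Write $u \preceq v$ if $u=v$ or $v$ can be reached from $u$.
A function $f: V \to \mathbb{R}$ is \textit{isotonic} if $u \preceq v$ implies $f(u) \leq f(v)$.
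Each vertex has a value $y(v)$ and a weight $w(v) \geq 0$, and an \textit{$L_\infty$ isotonic regression} is an isotonic $f$ minimizing the error
$$
\max_{v \in V}\, w(v)\,|y(v)-f(v)|.
$$
The minimum is denoted \eopt.
In the multidimensional version $V$ is a set of $n$ points in $\mathbb{R}^d$, no edges are given, and $u \preceq v$ means that $u_i \leq v_i$ for every coordinate $i$.

For arbitrary dags, Kaufman and Tamir~\cite{KaufmanTamir} obtained $O(m\log n + n \log^2 n)$ time and Stout~\cite{StoutWeighted} obtained $O(m \log n)$, both by parametric search.
Kyng, Rao, and Sachdeva~\cite{KRS} gave a randomized algorithm with expected time $O(m)$.
Our starting point is Stout's paper~\cite{Stout}.
It achieves deterministic linear time for linear orders, trees, and grids, and handles arbitrary points in $\mathbb{R}^d$ in $O(n \log^{d-1} n)$ time and linear space.
We know of no later improvement to any of these bounds.
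The table compares them with the results proved here.

\begin{center}
\begin{tabular}{l|l|l}
 & previous & this paper \\ \hline
any dag, $O(\log n)$-bit data, deterministic & $O(m \log n)$ & $\Theta(m)$ \rule{0pt}{2.5ex}\\
any dag, real data, deterministic & $O(m \log n)$ & $O(\min\{m+n\log n,\, m\sqrt{\log n}\})$ \\
points, $d \geq 3$, deterministic, linear space & $O(n\log^{d-1} n)$ & $O(n \log^{d-2} n \log\log n)$ \\
points, $d \geq 3$, expected time & $O(n\log^{d-1} n)$ & $O(n \log^{d-2} n)$
\end{tabular}
\end{center}

The natural goal is deterministic linear time on every dag.
We reach it for polynomially bounded integer data, and for real data when $m \geq n \log n$.
For real data on sparser dags we fall short of it, by a factor of $O(\sqrt{\log n})$.

\section{Preliminaries} \label{sec:prelim}

The earlier deterministic algorithms for general dags search for \eopt\ with a logarithmic number of feasibility tests, each of which traverses the whole graph.
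Here a single traversal is used, during which the error is raised whenever it proves too small (Sec.~\ref{sec:sweep}).
The only superlinear cost left is that of keeping a set of lines in order, and it does not involve the edges.
For points we instead split the problem into independent parts, using tests that have one dimension fewer than a feasibility test (Sec.~\ref{sec:partition}).

Arithmetic and comparisons on real numbers take unit time, as do the usual word operations on integers of $O(\log n)$ bits.
Real numbers are never rounded.
Medians are found in deterministic linear time.

\subsection{Lines and Feasibility} \label{sec:lines}

Let $V^+$ be the set of vertices of positive weight.
Each $v \in V^+$ has a \textit{falling line} and a \textit{rising line},
$$
\ell_v(\epsilon) = y(v) - \epsilon/w(v), \qquad h_v(\epsilon) = y(v)+\epsilon/w(v).
$$
The error of $f$ at $v$ is at most $\epsilon$ iff $\ell_v(\epsilon) \leq f(v) \leq h_v(\epsilon)$.
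The lines $\ell_u$ and $h_v$ meet at the abscissa
$$
e(u,v) = \frac{w(u)w(v)\,(y(u)-y(v))}{w(u)+w(v)},
$$
and $\ell_u(\epsilon) \leq h_v(\epsilon)$ iff $e(u,v) \leq \epsilon$.

It helps to separate the two roles of a vertex.
Given a set $A \subseteq V^+$ of \textit{sources} and a set $Z \subseteq V^+$ of \textit{targets}, let
$$
\err(A,Z) = \max\big(\{0\} \cup \{e(u,v) : u \in A,\ v \in Z,\ u \preceq v\}\big).
$$
A source contributes only its falling line, and a target only its rising line.
A vertex in both sets counts as two elements.
For $\epsilon \geq 0$ and $x \in V$ put
$$
g_\epsilon(x) = \max\{\ell_u(\epsilon) : u \in A,\ u \preceq x\},
$$
where $\max \emptyset = -\infty$.
Then $\err(A,Z) \leq \epsilon$ iff $g_\epsilon(v) \leq h_v(\epsilon)$ for all $v \in Z$.
This is the standard \textit{feasibility test}.
On a dag it takes $O(m)$ time in topological order, and when it fails it supplies a pair $u \preceq v$ with $e(u,v) > \epsilon$.

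It is well known that $\eopt = \err(V^+,V^+)$.
Indeed, an isotonic $f$ with error $\epsilon$ has $\ell_u(\epsilon) \leq f(u) \leq f(v) \leq h_v(\epsilon)$ whenever $u \preceq v$.
Conversely, if the test succeeds with $A=Z=V^+$, then $\max\{g_\epsilon, \min_v y(v)\}$ is isotonic and has error at most $\epsilon$.
So it suffices to find \eopt\ and then compute $g_{\eopt}$.

\subsection{A One-Pass Sweep} \label{sec:sweep}

Order lines \textit{at $\epsilon$} by increasing value at $\epsilon$, breaking ties by increasing slope and then by vertex index.
Algorithm~\ref{alg:sweep} starts with the lines of all sources and targets and repeatedly tries to remove the first one.
A vertex $x$ is \textit{free} if the lines of all sources $u \preceq x$ have been removed.
The amount by which step 6 raises $\epsilon$ is left open for now.
The procedure is in the spirit of Kahn's topological sort~\cite{Kahn} and Lawler's rule for minimax scheduling~\cite{Lawler}.

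\begin{algorithm}
\smallskip
\aline{1}{0}{$L$ = the lines of the sources in $A$ and the targets in $Z$;~~ $\epsilon=0$}
\aline{2}{0}{while $L \neq \emptyset$}
\aline{3}{1.5}{$\lambda$ = the first line of $L$ at $\epsilon$}
\aline{4}{1.5}{if $\lambda$ is falling, or $\lambda = h_v$ and $v$ is free}
\aline{5}{3}{remove $\lambda$ from $L$ and update the set of free vertices}
\aline{6}{1.5}{else raise $\epsilon$}
\aline{7}{0}{return $\epsilon$}
\caption{The sweep} \label{alg:sweep}
\end{algorithm}

To maintain the free vertices, each vertex counts its incoming edges from vertices that are not free, plus 1 if its own falling line is in $L$.
When the count is 0 the vertex becomes free and decrements the counts along its outgoing edges.
This takes $O(m)$ time over the entire sweep, and it is the only use made of the graph.

\begin{observation} \label{obs:sweep}
However $\epsilon$ is raised in step 6, the following hold.
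\begin{enumerate}
\item[i)] If step 6 is reached with $\lambda=h_v$, then $L$ contains a line $\ell_u$ with $\epsilon < e(u,v) \leq \err(A,Z)$.
\item[ii)] If $L$ is empty, then $\err(A,Z) \leq \epsilon$.
\end{enumerate}
\end{observation}

For i), $v$ is not free, so $\ell_u \in L$ for some source $u \preceq v$.
This line comes after $h_v$ despite having smaller slope, and hence $\ell_u(\epsilon) > h_v(\epsilon)$.
For ii), take a source $u$ and a target $v$ with $u \preceq v$.
The line $h_v$ cannot be removed before $\ell_u$.
So when $\ell_u$ was removed it came before $h_v$, which means that $e(u,v) \leq \epsilon$ held then.
It still holds, since $\epsilon$ never decreases.

This argument applies to any assignment of lines of negative slope to the sources and lines of positive slope to the targets, with $e(u,v)$ the abscissa where the two lines meet.
That generality is used in Sec.~\ref{sec:integer}.

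\section{Arbitrary Dags} \label{sec:dags}

\begin{theorem} \label{thm:dags}
For weighted data on any dag with $n$ vertices and $m \geq n-1$ edges, an $L_\infty$ isotonic regression can be found deterministically, using $O(m)$ space, in
\begin{enumerate}
\item[a)] $O(m+n\log n)$ time,
\item[b)] $O(m \sqrt{\log n})$ time, and
\item[c)] $\Theta(m)$ time if the values and weights are integers of absolute value at most $n^c$, for a fixed $c$.
\end{enumerate}
\end{theorem}

\noindent
The next three subsections prove the three parts in turn.
Each computes \eopt, after which the regression takes $O(m)$ more time.

\subsection{Following the Lower Envelope} \label{sec:envelope}

Let $k=|A|+|Z|$.
We show that $\err(A,Z)$ can be found in $O(m+k\log k)$ time.

Consider the lower envelope of $L$.
A segment of an envelope always means a maximal linear piece of positive length, and if several identical lines contain it then it belongs to the one of lowest index.
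Because of the tie-breaking rule, the first line at $\epsilon$ has a segment with endpoints $\alpha \leq \epsilon < \beta$, possibly infinite.
In step 6, set $\epsilon=\beta$.
The line $\ell_u$ of Observation~\ref{obs:sweep} i) is below $h_v$ to the right of $e(u,v)$, so $\beta \leq e(u,v) \leq \err(A,Z)$.
Thus $\epsilon$ never exceeds $\err(A,Z)$, and by ii) the sweep returns exactly this value.

To count the raises, call a line of $L$ \textit{passed} if it has a segment whose right endpoint is at most $\epsilon$.
Let $\Phi \leq k$ be the number of lines of $L$ that are not passed.
A raise decreases $\Phi$ by 1.
A removal deletes a line that is not passed, and changes the envelope only over that line's segment $(\alpha,\beta)$.
The only passed line whose segment can grow is the one whose segment ends at $\alpha$.
Hence a removal does not increase $\Phi$, and there are at most $k$ raises.

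The lower envelope of at most $k$ lines can be maintained in $O(k)$ space with $O(\log k)$ amortized time per insertion or deletion, so that the lowest line at a given abscissa, and its neighbors on the envelope, can be found in $O(\log k)$ time.
This is the dual form of Theorem 1 of Jacob and Brodal~\cite{JacobBrodal}; see~\cite{HershbergerSuri} for a simpler structure allowing only deletions.
Identical lines are grouped by an initial sort and stored once.
There are at most $2k$ iterations, so the time is $O(m+k\log k)$.
Taking $A=Z=V^+$ gives Theorem~\ref{thm:dags} a).

\subsection{Thinning the Sources and Targets} \label{sec:thin}

On a sparse dag the term $k \log k$ dominates, so we first reduce $k$.
The lines are propagated for $p$ steps, and only those that are still highest at many vertices are kept.
This adapts the pivot-finding idea from the shortest path algorithm of Duan, Mao, Mao, Shu, and Yin~\cite{DuanSSSP}; a similar $\sqrt{\log n}$ tradeoff arises for bottleneck paths~\cite{DuanBottleneck}.
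Here the lines have to be compared at an error that is not yet known.
For this we use the bounded envelopes and median pruning of~\cite{Stout}.

First make all in-degrees and out-degrees at most 2.
Replace a vertex $x$ having $i$ incoming and $o$ outgoing edges by a path consisting of $i$ new vertices, then $x$, then $o$ new vertices.
Attach the incoming edges to the first $i$ of these and the outgoing edges to the last $o$, one edge to each.
New vertices have weight 0.
The order on the original vertices is unchanged, and there are now $N=n+2m$ vertices.

\begin{observation} \label{obs:thin}
Given $A$, $Z$, and an integer $p \geq 1$, in $O(pN)$ time and $O(N)$ space one can find a number $\epsilon'$ and a set $A' \subseteq A$ with $|A'| \leq 2N/p$ such that $\err(A,Z) = \max\{\epsilon', \err(A',Z)\}$.
\end{observation}

Write $\epsilon^*=\err(A,Z)$.
One feasibility test decides whether $\epsilon^*=0$, in which case $\epsilon'=0$ and $A'=\emptyset$ will do.
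Otherwise run Algorithm~\ref{alg:thin}, which maintains $\elow < \epsilon^* \leq \ehigh$.
After $i$ rounds, $\env(x)$ is the upper envelope, over the open interval $(\elow,\ehigh)$, of the lines of those sources that reach $x$ by a path of at most $i$ edges.
It is stored as the list of lines having segments, ordered by slope, so merging and trimming take time linear in the lengths of the lists.

\begin{algorithm}
\smallskip
\aline{1}{0}{$\elow=0$;~~ $\ehigh=\infty$;~~ $\env(x)$ = the line $\ell_x$ if $x \in A$, and empty otherwise}
\aline{2}{0}{repeat $p$ times}
\aline{3}{1.5}{for all $x$ simultaneously, merge into $\env(x)$ the envelopes of $x$'s in-neighbors}
\aline{4}{1.5}{repeat 3 times, or until no envelope has a breakpoint}
\aline{5}{3}{$\delta$ = the median abscissa of the multiset of all breakpoints}
\aline{6}{3}{if the feasibility test succeeds at $\delta$ then $\ehigh=\delta$ else $\elow=\delta$}
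\aline{7}{3}{trim all envelopes to $(\elow,\ehigh)$}
\aline{8}{0}{$A'$ = the sources whose lines occur in more than $p$ envelopes}
\aline{9}{0}{$\epsilon' = \max\big(\{0\} \cup \{e(u,v): v \in Z,\ \ell_u \in \env(v)\}\big)$}
\caption{Thinning the sources} \label{alg:thin}
\end{algorithm}

We claim that between rounds the envelopes have at most $2N$ segments in all.
This is true initially.
Each envelope takes part in at most 3 merges, so after step 3 there are at most $6N$ segments, and hence at most $6N$ breakpoints.
Each median test leaves at most half of the breakpoints inside the interval, so fewer than $N$ survive the round.
An envelope has at most one more segment than it has breakpoints, which proves the claim.
It follows that a round takes $O(N)$ time and that $|A'| \leq 2N/p$.

Clearly $\epsilon' \leq \epsilon^*$ and $\err(A',Z) \leq \epsilon^*$, so it remains to show that one of these is an equality.
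Using the final value of \elow, choose $\epsilon_0 \in (\elow,\epsilon^*)$ so that no two nonidentical lines meet at an abscissa in $[\epsilon_0,\epsilon^*)$.
The feasibility test at $\epsilon_0$ fails at some target $v$.
Among the sources preceding $v$ let $u$ maximize $\ell_u(\epsilon_0)$, taking the lowest index in case of a tie.
Then $\epsilon_0 < e(u,v) \leq \epsilon^*$, and so $e(u,v)=\epsilon^*$.

Take a path $u=x_0,x_1,\ldots,x_j=v$.
Every source that reaches $x_i$ also reaches $v$, and so $\ell_u$ is in the final $\env(x_i)$ for all $i \leq \min\{j,p\}$.
If $j \leq p$ this gives $\epsilon'=\epsilon^*$.
If $j>p$ then $\ell_u$ is in at least $p+1$ envelopes, so $u \in A'$ and $\err(A',Z)=\epsilon^*$.
This establishes Observation~\ref{obs:thin}.

Reversing the edges and negating the values interchanges sources and targets.
So we can apply the observation to $(V^+,V^+)$, and then to the targets of $(A',V^+)$, obtaining
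$$
\eopt = \max\{\epsilon',\, \epsilon'',\, \err(A',Z')\}, \qquad |A'|+|Z'| \leq 4N/p .
$$
Computing the last term as in Sec.~\ref{sec:envelope}, the total time is $O(pN + (N/p)\log n)$.
The choice $p=\lceil \sqrt{\lg n}\,\rceil$ gives Theorem~\ref{thm:dags} b).

\subsection{Integer Data} \label{sec:integer}

Let $U=n^{O(1)}$ be an integer bounding the weights and the absolute values of the $y(v)$.
Every $e(u,v)$ is at most $U^2$ and is a fraction with denominator at most $2U$.
Two different such numbers therefore differ by at least $1/(4U^2)$.
Let $Q$ be the least power of 2 that is at least $\max\{4, n^{1/4}\}$.

We maintain an interval $[a,a+\gamma]$ containing \eopt, starting with $a=0$ and $\gamma=U^2$.
A round, described below, multiplies $\gamma$ by $2/Q$ in $O(m)$ time.
After a constant number of rounds $\gamma<1/(4U^2)$, and we run the feasibility test at $a$.
If it succeeds then $\eopt=a$.
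If not, it supplies a pair with $a<e(u,v) \leq \eopt \leq a+\gamma$, and the separation above forces $\eopt=e(u,v)$.

A round uses lines with few distinct slopes.
Let $w'(v)$ be $w(v)$ with all but its leading $1+\lg Q$ bits set to 0.
Then $(1-1/Q)\,w(v) \leq w'(v) \leq w(v)$, and $w'$ takes $O(Q \log n)$ different values.
In a new variable $s$, give each $v \in V^+$ the lines
$$
\ell'_v(s) = \ell_v(a) - s/w'(v), \qquad h'_v(s) = h_v(a) + s/w'(v).
$$
The intercepts use the exact weights, which is why the effect of rounding shrinks with the interval.
Specifically, $\ell'_u$ and $h'_v$ meet at
$$
s = \theta\cdot(e(u,v)-a), \qquad \mbox{where~~} \theta = \frac{1/w(u)+1/w(v)}{1/w'(u)+1/w'(v)} \in [1-1/Q,\; 1].
$$
Let $s^*$ be the value of $\err(V^+,V^+)$ for the new lines.
Then $(1-1/Q)(\eopt-a) \leq s^* \leq \eopt-a$, and hence
$$
s^* \;\leq\; \eopt - a \;\leq\; s^*+\gamma/Q .
$$

Run Algorithm~\ref{alg:sweep} on the new lines, with each raise increasing $s$ by $\gamma/Q$.
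By Observation~\ref{obs:sweep} a raise occurs only when $s<s^* \leq \gamma$, so there are at most $Q$ raises.
By the same observation the final $s$ satisfies $\max\{0,s-\gamma/Q\} \leq s^* \leq s$.
Thus \eopt\ lies in the interval of length $2\gamma/Q$ starting at $a+\max\{0,s-\gamma/Q\}$, which is the interval for the next round.

It remains to carry out all executions of step 3 in $O(n)$ time.
There are only a constant number of rounds, so all values and slopes are fractions with numerators and denominators bounded in absolute value by some integer $H=n^{O(1)}$.
On such fractions $x \mapsto \lfloor H^2 x\rfloor$ is strictly increasing.
Therefore, for the current $s$, a line's triple (value, slope, index) can be converted in constant time to an integer \textit{key} of $O(\log n)$ bits, preserving the order.

At the start of the round, use radix sort to group the lines by slope and to sort each group by its keys at $s=0$.
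This takes $O(n)$ time and yields $O(Q\log n)$ arrays.
The lines in an array are parallel, so their order is the same at every $s$, and the ones still in $L$ form a suffix of the array.

Let $B=\lceil\sqrt{n}\,\rceil$.
Step 3 reads from a sorted buffer.
Whenever the buffer is empty or $s$ changes, its contents are replaced by the first $\min\{B,|L|\}$ lines of $L$.
To find these, do a binary search over the range of keys, at each probe counting the smaller keys by a binary search in every suffix.
This takes $O(Q\log^3 n)=O(B)$ time.
Sorting the selected lines takes a constant number of radix sort passes in base $B$, which is again $O(B)$.
The buffer is filled at most $Q+2n/B+1$ times, for a total of $O(QB+n)=O(n)$.

A round thus takes $O(m)$ time, which completes the proof of Theorem~\ref{thm:dags}.

\section{$d$-Dimensional Points in Arbitrary Position} \label{sec:points}

The coordinate-wise order on $n$ points can be embedded in a dag of size $O(n\log^{d-1} n)$~\cite{StoutMulti}.
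The algorithms for points in~\cite{KRS,Stout} traverse such a dag, explicitly or implicitly.
The ones below take less time than that traversal.

\begin{theorem} \label{thm:points}
Fix $d \geq 3$.
For real weighted data on $n$ points of $\mathbb{R}^d$, ordered coordinate-wise, an $L_\infty$ isotonic regression can be found
\begin{enumerate}
\item[a)] deterministically, in $O(n\log^{d-2} n \log\log n)$ time and $O(n)$ space, and
\item[b)] by a randomized algorithm that is always correct, in $O(n \log^{d-2} n)$ expected time.
\end{enumerate}
\end{theorem}

\noindent
Sec.~\ref{sec:marking} recalls the geometric subroutines, Sec.~\ref{sec:partition} proves a), and Sec.~\ref{sec:random} proves b).

\subsection{Marking and Maximum Problems} \label{sec:marking}

Sort the sources and targets once in each coordinate.
Break ties by the lexical order of the points, and at the same point put the source before the target.
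Then a source $u$ comes before a target $v$ in all $d$ lists iff $u \preceq v$.
Subproblems inherit these lists, so in a subproblem with $k$ elements the coordinates can be replaced by ranks in $O(k)$ time.

In the \textit{marking problem} we mark each target that is preceded by some source.
In the \textit{maximum problem} the sources have keys, and each target is to find the largest key among the sources preceding it.
For example, computing $g_\epsilon$ is a maximum problem.
Reversing the lists interchanges the roles of sources and targets in either problem.

The following methods are standard~\cite{Bentley,GBT}.
The 2-dimensional maximum problem takes $O(k \log\log k)$ time and $O(k)$ space.
Scan by first coordinate, storing sources in a van Emde Boas tree~\cite{vEB} indexed by second coordinate.
Discard a source once another stored source has smaller second coordinate and at least as large a key.
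Keys then increase with the index, a target needs one predecessor search, and a source needs $O(1)$ amortized operations.

Using the negated third coordinate as the key solves the 3-dimensional marking problem.
In higher dimensions, splitting at the median of the last coordinate reduces either problem to two of half the size and one with a dimension fewer.
Each added dimension thus costs a factor of $O(\log k)$.
For $d \geq 3$, marking therefore takes $O(k)$ space and $O(R(k))$ time, where
$$
R(k) = k\log^{d-3} k\, \log\log k .
$$

\subsection{Deterministic Partitioning} \label{sec:partition}

We split the computation of $\err(A,Z)$ into two disjoint subproblems in $O(R(k))$ time, where $k=|A|+|Z|$.
Splitting at a regression value is familiar for other metrics~\cite{StoutPartition}.
Here the split is made at a point in the plane of the lines, and the point must both balance the subproblems and make them independent.

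Add independent infinitesimals to the intercepts of the lines~\cite{SoS}, so that no two lines coincide and no three share a point.
Every number compared below is either a slope or a linear form in a constant number of intercepts, so a comparison still takes constant time.
Since \err\ is continuous in the intercepts, dropping the infinitesimals from the final answer gives \eopt.

\begin{observation} \label{obs:balance}
If $|A| \geq 2$, then in $O(|A|)$ time one can find a line $\sigma$ of negative slope with the following property.
For each point of $\sigma$, at least $(|A|-1)/4$ source lines pass through or above it, and at least $(|A|-1)/4$ pass through or below it.
\end{observation}

This is a form of the pairing argument of Megiddo~\cite{Megiddo} and Dyer~\cite{Dyer}.
Let $\rho$ be the median slope of the source lines.
Form $\lfloor |A|/2 \rfloor$ disjoint pairs, each with one slope at most $\rho$ and one at least $\rho$.
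For each pair choose a convex combination of its two lines that has slope $\rho$, and let $\sigma$ be the median of these parallel lines.
At any abscissa, one line of a pair is at least as high as the combination and the other is at most as high.
At least half of the combinations are on or above $\sigma$, and at least half are on or below it, so the observation follows.

Call a source $u$ \textit{active} at $\epsilon$ if $\ell_u(\epsilon)>\sigma(\epsilon)$, and a target $v$ active at $\epsilon$ if $h_v(\epsilon)<\sigma(\epsilon)$.
A source $u$ and a target $v$ are \textit{related} if $u \preceq v$.
There is a \textit{conflict} at $\epsilon$ if two related elements are both active there.

\begin{observation} \label{obs:cut}
In $O(R(k))$ time and $O(k)$ space one can find an $\epsilon_0$ with $0 \leq \epsilon_0 \leq \err(A,Z)$ at which there is no conflict.
\end{observation}

One marking decides whether there is a conflict at 0.
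If there is none, take $\epsilon_0=0$.
Otherwise we maintain $a<b$ with a conflict at $a$ and none at $b$.
Initially $a=0$, and $b$ is the largest abscissa at which $\sigma$ meets the line of a target, so that no target is active at $b$.

An element is \textit{undecided} if its line crosses $\sigma$ at a single point, with abscissa in $(a,b)$.
Any other element is active throughout $(a,b)$, in which case we call it \textit{permanent}, or is inactive throughout.
While there are undecided elements, let $c$ be the median of their crossing abscissas.
Set $a=c$ if there is a conflict at $c$, and $b=c$ otherwise.
Each step at least halves the number of undecided elements.

When none is left, take a pair $u \preceq v$ in conflict at $a$.
Neither line crosses $\sigma$ in $(a,b)$, so $\ell_u(b) \geq \sigma(b) \geq h_v(b)$.
Thus $b \leq e(u,v) \leq \err(A,Z)$, and we can take $\epsilon_0=b$.
Note that this does not require conflicts to be monotone in $\epsilon$.

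For the time bound, a step must look only at undecided elements.
Keep a global bit recording whether two permanent elements are related, and for each undecided element a bit recording whether it is related to a permanent one.
Three markings initialize these bits.
There is a conflict at $c$ iff the global bit is set, or an undecided element active at $c$ has its bit set, or two undecided elements active at $c$ are related.
The last condition takes one marking.

After the interval shrinks, let $P$ be the set of elements that have just become permanent.
Set the global bit if a member of $P$ has its bit set or two members of $P$ are related.
Then set the bit of each remaining undecided element that is related to a member of $P$.
This takes three markings, all on elements that were undecided when the step began.
The sizes decrease geometrically, which gives Observation~\ref{obs:cut}.

Let $A_1$ and $Z_1$ be the sources and targets active at $\epsilon_0$.
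No pair in $A_1 \times Z_1$ is related.
If $u \in A \setminus A_1$ and $v \in Z \setminus Z_1$ then $\ell_u(\epsilon_0) \leq \sigma(\epsilon_0) \leq h_v(\epsilon_0)$, so $e(u,v) \leq \epsilon_0$.
Since $\epsilon_0 \leq \err(A,Z)$, we obtain
$$
\err(A,Z) = \max\big\{\epsilon_0,\ \err(A_1,\, Z \setminus Z_1),\ \err(A \setminus A_1,\, Z_1)\big\}.
$$
Algorithm~\ref{alg:partition} applies this identity recursively.

\begin{algorithm}
\smallskip
\aline{1}{0}{$\epsilon=0$;~~ push $(V^+,V^+)$ onto an empty stack}
\aline{2}{0}{while the stack is not empty, pop $(A,Z)$}
\aline{3}{1.5}{if $|A|<18$ then $\epsilon=\max\{\epsilon,\err(A,Z)\}$, checking all pairs}
\aline{4}{1.5}{else}
\aline{5}{3}{find $\sigma$, $\epsilon_0$, $A_1$, and $Z_1$;~~ $\epsilon=\max\{\epsilon,\epsilon_0\}$}
\aline{6}{3}{push $(A_1,\, Z\setminus Z_1)$ and $(A \setminus A_1,\, Z_1)$}
\aline{7}{0}{return $\epsilon$}
\caption{Finding \eopt\ for points in $d$-dimensional space} \label{alg:partition}
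\end{algorithm}

At most two lines pass through $(\epsilon_0,\sigma(\epsilon_0))$.
By Observation~\ref{obs:balance}, each subproblem therefore has at most $(3|A|+9)/4$ sources, which is at most $7|A|/8$ when $|A| \geq 18$.
Hence the recursion has $O(\log n)$ levels.
The subproblems at one level are disjoint, so the total time is $O(R(n)\log n)$.
The subproblems on the stack are also disjoint, so the space is $O(n)$.

Finally we need $g_{\eopt}$.
This is a maximum problem with sources $V^+$, keys $\ell_u(\eopt)$, and all points as targets.
Divide the sources into the half with larger keys and the half with smaller keys.
Mark the targets preceded by a source in the first half, send them with that half, and send the other targets with the second half.
Recurse until a single source is left, and compare it directly with its targets.
This too takes $O(R(n)\log n)$ time and $O(n)$ space, and Theorem~\ref{thm:points} a) follows.

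\subsection{Removing the $\log\log n$ Factor by Randomization} \label{sec:random}

This part combines known tools.
Chan, Larsen, and P\v{a}tra\c{s}cu~\cite{CLP} showed that, given $k$ red and blue points in $\mathbb{R}^4$, the $K$ pairs consisting of a red point and a blue point dominating it can be reported in $O(k\log k+K)$ expected time.
Constructing a regression requires maxima, and we obtain them from reporting by random sampling in the style of Clarkson and Shor~\cite{ClarksonShor}.

\begin{observation} \label{obs:max}
For $d \geq 3$, the maximum problem on $k$ elements can be solved in $O(k \log^{d-2} k)$ expected time.
\end{observation}

By the reduction in Sec.~\ref{sec:marking} it is enough to treat $d=3$, and we may assume $k \geq 4$.
Replace the keys by distinct ranks $1,2,\ldots$, let $b=\lceil \lg k\rceil$, and sample each source independently with probability $1/b$.
For a target $x$, let $s(x)$ be the largest key of a sampled source preceding $x$, or 0 if there is none.

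To compute $s$, build a balanced $b$-ary tree whose leaves are the elements in order of third coordinate.
For each node $z$ other than the root, solve a maximum problem in the first two coordinates, using the targets below $z$ and the sampled sources below the left siblings of $z$.
A sampled source and a target occur together in one of these problems iff the source has the smaller third coordinate.
So $s(x)$ is the largest answer that $x$ receives.

On one level of the tree, a target is in at most one problem and a sampled source is in fewer than $b$.
The expected total size of these problems is thus $O(k)$, and their sorted lists are obtained by one pass through the given lists.
Each of the $O(\log k/\log\log k)$ levels takes $O(k\log\log k)$ expected time, for a total of $O(k \log k)$.

Now report, for every target $x$, the sources that precede $x$ and have keys larger than $s(x)$.
This is dominance reporting in $\mathbb{R}^4$, with the negated key as the fourth coordinate.
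If the sources preceding $x$ are listed by decreasing key, the reported ones are those before the first sampled one, so their expected number is less than $b$.
The reporting therefore takes $O(k\log k)$ expected time.
The answer for $x$ is the largest of $s(x)$ and the reported keys, which proves Observation~\ref{obs:max}.

To find \eopt\ we use the random pruning of Kyng, Rao, Sachdeva, and Spielman~\cite{KRSS,KRS}, applied to the points in place of a graph.
For $x \in V^+$ let
$$
\pi(x) = \max\{e(u,v) : u,v \in V^+,\ u \preceq x \preceq v\},
$$
so that $\eopt=\max_x \pi(x)$.
We keep a set $X$, which is initially $V^+$ and afterwards consists of the points with $\pi$ greater than the current $\epsilon$.
If $(u,v)$ attains $\pi(x)$ then $\pi(u),\pi(v) \geq \pi(x)$.
Hence for $x \in X$ the value $\pi(x)$ is determined by the points of $X$ alone.

Choose $x \in X$ uniformly at random and set $\epsilon=\pi(x)$.
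This is the least $\epsilon$ for which some $t$ satisfies $\ell_u(\epsilon) \leq t \leq h_v(\epsilon)$ for all $u,v \in X$ with $u \preceq x \preceq v$.
That is a linear program in two variables, and it takes $O(|X|)$ time~\cite{Dyer,Megiddo}.
Next solve two maximum problems on $X$ to find, for each $x' \in X$, the largest $\ell_u(\epsilon)$ with $u \preceq x'$ and the smallest $h_v(\epsilon)$ with $x' \preceq v$.
The first exceeds the second iff $\pi(x')>\epsilon$, and these points form the next $X$.

When $X$ is empty, $\epsilon=\eopt$.
Each iteration at least halves the expected size of $X$, so by Observation~\ref{obs:max} the expected total time is $O(n\log^{d-2} n)$.
One more maximum problem gives $g_{\eopt}$, and the proof of Theorem~\ref{thm:points} is complete.

\section{Final Remarks} \label{sec:final}

Unweighted $L_\infty$ isotonic regression on a dag takes linear time.
Theorem~\ref{thm:dags} shows that, even without randomization, real weights add at most $O(n \log n)$ to this.
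For polynomially bounded integer data they cost only a constant factor, so for such data the linear bounds of~\cite{Stout} for linear orders, trees, and grids extend to every dag.

We have neither proved nor disproved that deterministic linear time is possible for real data on every sparse dag.
In particular, for real data on linear orders, trees, and grids, the algorithms of~\cite{Stout} remain faster than Theorem~\ref{thm:dags}.
By Sec.~\ref{sec:envelope}, it would be enough to thin the sources and targets to $O(m/\log n)$ in linear time.

For $d=3$, Theorem~\ref{thm:points} b) matches a lower bound when the coordinates are unsorted real numbers.
Given reals $s_1,\ldots,s_n$ and $t_1,\ldots,t_n$, put the value 1 at each $(s_i,-s_i,-i)$ and the value 0 at each $(t_j,-t_j,j)$, with unit weights.
Then $\eopt>0$ iff some $s_i$ equals some $t_j$, and deciding this takes $\Omega(n\log n)$ steps in the algebraic computation tree model~\cite{BenOr}.

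For larger $d$ we have no matching lower bound, but a faster algorithm would also speed up a basic geometric problem.
Take $n$ red and blue points in $\mathbb{R}^{d+1}$, with each coordinate replaced by distinct ranks in $1,\ldots,n$.
Drop the last coordinate $z$, use unit weights, and give a red point the value $2n-z$ and a blue point the value $-z$.
Then $\eopt>n$ iff some blue point dominates a red one in $\mathbb{R}^{d+1}$.
The best bound we know for deciding this is $O(n\log^{d-2} n)$~\cite{CLP}, the same as in Theorem~\ref{thm:points} b).
We leave open whether the factor $\log\log n$ in the deterministic bound can be removed.

\end{document}
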